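\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\pd}{\partial}
\newcommand{\Up}{U_\phi}
\newcommand{\Ut}{U^2_\phi}
\newcommand{\Uf}{U^4_\phi}
\newcommand{\Vt}{V^2_\phi}
\newcommand{\Rot}{\mathcal R_\theta}
\newcommand{\NN}{\mathcal N}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}

\begin{document}

\title[gZK at critical regularity: low powers]{The generalized Zakharov-Kuznetsov equation at critical regularity: low powers and higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 35Q53. Secondary: 42B37}

\begin{abstract}
We study the equation
$$\pd_tu+\pd_x\Delta u=\pd_xu^{k+1},\qquad u(0)=u_0,$$
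on $\R^n$ at the scaling regularity $s_c=\frac n2-\frac2k$. For all $n\ge3$ and $k\ge1$ with $(n,k)\ne(3,1)$ we prove local well-posedness in $\dot B^{s_c}_{2,q}$, and global well-posedness and scattering for small data. This includes the mass-critical Zakharov-Kuznetsov equation in $L^2(\R^4)$, with no symmetry assumption. For the original equation, $(n,k)=(3,1)$, we obtain the same conclusions for data in $\dot H^{-\frac12}(\R^3)$ with logarithmic angular regularity. The proof combines a weighted Loomis-Whitney inequality on the resonant set with a trilinear restriction estimate below $L^1$.
\end{abstract}

\keywords{Zakharov-Kuznetsov equation -- critical regularity -- scattering -- multilinear restriction}

\maketitle
\tableofcontents

\section{Introduction}

The generalized Zakharov-Kuznetsov equation
\begin{equation}\label{gZK}
\pd_tu+\pd_x\Delta u=\pd_xu^{k+1},\qquad u(0)=u_0,
\end{equation}
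is posed for $(x,y)\in\R\times\R^{n-1}$ and an integer $k\ge1$. The case $n=3$, $k=1$ is the model for ion-acoustic waves in a magnetized plasma derived in \cite{ZK}. Scaling leaves the $\dot H^{s_c}$-norm of the data invariant for
$$s_c=\frac n2-\frac2k.$$
The following is known at or near this regularity.
\begin{itemize}
\item For $n\in\{2,3\}$ and $k\ge3$, Gr\"unrock \cite{G} proved local and small data global well-posedness in $\dot B^{s_c}_{2,q}$.
\item For $k=2$ and $n\ge3$, Kinoshita \cite{K2} proved small data global well-posedness in $H^{s_c}$.
\item For $k=1$ and $n\ge3$, Herr and Kinoshita \cite{HK1} proved local well-posedness in $H^s$ for all $s>s_c$. In \cite{HK2} they obtained small data scattering in $\dot H^{s_c}$ for $n\ge6$ and in $\dot B^{1/2}_{2,1}$ for $n=5$. For $n=4,5$ they treat $\dot H^{s_c}$-data that are radial in $y$, and they remark that some angular regularity would suffice.
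\item For $n=2$ and $k=1,2$, the solution map fails to be smooth below $H^{-1/4}$ and $H^{1/4}$, respectively \cite{K1}, \cite{K2}. So an iteration cannot reach $s_c$ in these two cases.
\end{itemize}
To our knowledge, the quadratic equation has remained open in $\dot H^{1/2}(\R^5)$, in $L^2(\R^4)$, and in every scaling-critical space over $\R^3$. In three dimensions, Segata \cite{S} recently solved the final state problem for a class of smooth, localized asymptotic states.

\medskip
{\bf Main result:} \emph{Let $n\ge3$, $k\ge1$ and $1\le q\le\infty$. If $(n,k)\ne(3,1)$, then \eqref{gZK} is locally well-posed in $\dot B^{s_c}_{2,q}$, and small data lead to global solutions which scatter. If $(n,k)=(3,1)$, the same holds in the space of data with $\log^{13}(e+|\pd_\theta|)u_0\in\dot B^{-1/2}_{2,q}$, where $\pd_\theta=y_1\pd_{y_2}-y_2\pd_{y_1}$.}
\medskip

As in \cite{G}, for $q=\infty$ the dyadic pieces of the data are required to tend to zero. The precise statement is Theorem \ref{main}. Together with \cite{G}, it gives well-posedness in $\dot H^{s_c}$ for all $n\ge2$ and $k\ge1$, except for the two planar cases above and $(n,k)=(3,1)$.

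In this last case we fall short of the natural conjecture, well-posedness in all of $\dot H^{-1/2}(\R^3)$: we do not prove that the logarithm can be dropped. The angular condition is scale invariant and mild. For example, Hardy's inequality gives $\||\zeta|^{-1}\langle\pd_\theta\rangle\widehat u_0\|_{L^2}\ls\|\nabla\widehat u_0\|_{L^2}$. By interpolation, our result with $q=2$ covers all data for which $\int|(x,y)|\,|u_0|^2\,dxdy$ is small.

The main work concerns $k=1$, where two difficulties arise. The first is to bound the resonant interactions sharply. Nonlinear Loomis-Whitney inequalities were used for this purpose in \cite{K1} and \cite{HK1}, following \cite{BHHT}. We use instead Duncan's global weighted inequality \cite{D}, which rests on Zhang's work \cite{Z}. It reduces the problem to a few polynomial identities (Section \ref{res}). The second difficulty is that such bounds cannot be summed over small modulations, as a global critical theory requires. For this we use Bejenaru's trilinear restriction theorem \cite{B}. Our version of it loses a large power of a degeneracy parameter $K$. Section \ref{free} shows how to combine the two estimates so that only a power of $\log K$ is lost.

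The splitting used there adapts the $\e$-removal argument of Tao and Vargas \cite{TV}. The passage from free solutions to $U^2$ and $V^2$ follows Candy and Herr \cite{CH} and Candy \cite{C}, and \cite{CH} also uses a small amount of angular regularity at the critical scaling. An application of trilinear restriction to the quadratic Schr\"odinger equation, by Bejenaru, Borges and Chan, is listed as in preparation in \cite{BC}.

\section{Function spaces and precise statement of results}

Throughout, $n\ge3$. Large and small constants $C$ and $c$ may change from line to line. We write $\zeta=(\xi,\eta)$ for the frequency, $\phi(\zeta)=\xi|\zeta|^2$, and $\Up(t)=e^{it\phi(D)}$. The projection onto $N\le|\zeta|<2N$, $N\in2^\Z$, is $P_N$.

We use the spaces of Koch and Tataru \cite{KT}. A $U^p_\phi$-atom is a finite sum $\sum_i1_{I_i}(t)\Up(t)f_i$ with disjoint intervals $I_i$, closed on the left and open on the right, and $\sum_i\|f_i\|_{L^2}^p\le1$. The associated atomic space is $U^p_\phi$. The space $\Vt$ consists of the right continuous $u:\R\to L^2$ for which $\Up(-t)u(t)$ has finite quadratic variation. Its norm is the sum of this variation and $\|u\|_{L^\infty_tL^2}$. As $\phi$ is odd, these spaces are invariant under conjugation.

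Fix an even $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ near $0$. Let $Q_{<L}$ have the space-time symbol $\chi((\tau-\phi(\zeta))/L)$, and put $Q_{\ge L}=1-Q_{<L}$. We recall from \cite{KT}, \cite{HHK} that $\Ut\subset\Vt\subset\Uf$, that $Q_{<L}$ is uniformly bounded on these spaces, and that
\begin{equation}\label{mod}
\|Q_{\ge L}u\|_{L^2}\ls L^{-\frac12}\|u\|_{\Vt},\qquad\|Q_{<L}u\|_{\Ut}\ls L^{\frac12}\|u\|_{L^2}.
\end{equation}
By \cite[Lemma 6.4]{KT}, every $u\in\Vt$ can be written as
\begin{equation}\label{dec}
u=\sum_{l\ge0}u^l,\qquad\|u^l\|_{\Ut}+2^{l/2}\|u^l\|_{\Uf}\ls\|u\|_{\Vt}.
\end{equation}
By applying cutoffs we may keep the time and frequency supports of $u$.

Three further facts follow from the definitions. First, for $f\in L^1_{loc}L^2$,
\begin{equation}\label{dual}
\Big\|\int_0^t\Up(t-s)f(s)\,ds\Big\|_{\Vt}\ls\sup_w\Big|\int fw\,dxdydt\Big|,
\end{equation}
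where $w$ runs over the $\Ut$-atoms with bounded time support. Second, $\|\sum_i1_{I_i}u_i\|_{\Ut}^2\le\sum_i\|u_i\|_{\Ut}^2$ for disjoint intervals. This is clear for multiples of atoms and extends by convexity. Third, Cauchy-Schwarz in an atomic decomposition of $u\in\Ut$ gives $f_l\in L^2$ with
\begin{equation}\label{dom}
|u|\le\Big(\sum_l|\Up(t)f_l|^2\Big)^{\frac12},\qquad\sum_l\|f_l\|_{L^2}^2\ls\|u\|_{\Ut}^2.
\end{equation}
The same pointwise bound holds after a partial Fourier transform in space.

If $(n,k)\ne(3,1)$, we put $\mathcal H=L^2$ and $\mathcal V=\Vt$. If $(n,k)=(3,1)$, let $\Rot$ be the rotation of $y\in\R^2$ by the angle $\theta$, fix $b\ge13$, and put
$$\|u\|_{\mathcal V}^2=\|u\|_{\Vt}^2+\int_0^{1/2}\|\Rot u-u\|_{\Vt}^2\,|\log\theta|^{2b-1}\,\frac{d\theta}\theta.$$
Then $\mathcal H$ is defined likewise, with $L^2$ in place of $\Vt$. Fourier series in the angle show that $\|f\|_{\mathcal H}\sim\|\log^b(e+|\pd_\theta|)f\|_{L^2}$.

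The data space $\mathcal B_q$ is normed by the $\ell^q$-norm of the sequence $N^{s_c}\|P_Nu_0\|_{\mathcal H}$. The solution space $\dot X_{q,T}$ consists of the functions on $[0,T)$ with continuous dyadic pieces, normed by the $\ell^q$-norm of $N^{s_c}\|P_Nu\|_{\mathcal V}$. For $q=\infty$ we replace $\ell^\infty$ by $c_0$. Thus $\mathcal B_2=\dot H^{s_c}$ unless $(n,k)=(3,1)$, and $\dot X_{q,T}\subset C([0,T),\mathcal B_q)$. A solution is a function $u$ with $u=\Up(t)u_0+\NN(u,\dots,u)$, where
$$\NN(u_1,\dots,u_{k+1})=\sum_{N_1,\dots,N_{k+1}}\int_0^t\Up(t-s)\,\pd_x\prod_jP_{N_j}u_j(s)\,ds.$$
We shall see that each dyadic piece of this series converges absolutely in $\mathcal V$. For $q\le2$ and $(n,k)\ne(3,1)$ it is the usual Duhamel integral, by Sobolev embedding.

\begin{theorem}\label{main}
Let $n\ge3$, $k\ge1$ and $1\le q\le\infty$.
\begin{enumerate}
\item Every element of $\mathcal B_q$ has a neighbourhood $D$ and a time $T>0$ such that \eqref{gZK} has a unique solution $u\in\dot X_{q,T}$ for each $u_0\in D$. The map $u_0\mapsto u$ is Lipschitz continuous on $D$.
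\item For a sufficiently small ball $D$ around $0$ one can take $T=\infty$. In this case $\Up(-t)u(t)$ converges in $\mathcal B_q$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

Negative times are covered by the symmetry $(t,x)\mapsto(-t,-x)$.

\section{Estimates for free solutions and their transfer}\label{free}

\subsection{Linear and bilinear estimates}

Let $q_n=\frac{2(n-1)}{n-2}$. The Strichartz estimate \cite[Theorem 2.1]{HK2} and the embedding $\Vt\subset\Uf$ give
\begin{equation}\label{str}
\|u\|_{L^4_tL^{q_n}_yL^2_x}\ls\la^{-\frac14}\|u\|_{\Vt},\qquad\text{if }|\xi|\sim\la\text{ on the support of }\F u.
\end{equation}
We also have $\|P_Nu\|_{L^4}\ls N^{\frac{n-3}4}\|u\|_{\Uf}$ and, for $M\ll N$, the transversal estimate $\|P_Nu\,P_Mv\|_{L^2}\ls M^{\frac{n-1}2}N^{-1}\|u\|_{\Ut}\|v\|_{\Ut}$; see \cite[Propositions 2.1 and 2.2]{HK1}. Decompose both factors by \eqref{dec} and use the better of these two bounds for each term. This costs $\log^2(2N/M)$, so that for all $M\le N$
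\begin{equation}\label{bil}
\|P_Nu\,P_Mv\|_{L^2}\ls M^{\frac n2-\frac34}N^{-\frac34}\|u\|_{\Vt}\|v\|_{\Vt}.
\end{equation}

Next we split the space variables as $(z,z')\in\R^3\times\R^{n-3}$, with dual variables $(\vartheta,\sigma)$. For $n=3$ we take $z=(x,y)$. For $n\ge4$ we let $z$ consist of any three of the $y$-coordinates. Our auxiliary norm is
$$\|u\|_S=\|u\|_{L^4_{tz}L^2_{z'}}.$$
For $K\ge2$, a function is called \emph{$K$-localized} if its frequencies satisfy $|\zeta|\ls1$ and $|\xi|\gs K^{-1}$. Let $\Pi$ be a smooth Fourier cutoff to such a region. Then
$$\|\Up(t)\Pi^2f\|_{L^\infty_zL^2_{z'}}\ls K^C\langle t\rangle^{-\frac54}\|f\|_{L^1_zL^2_{z'}}.$$
For $n=3$ this follows from the bound $\||\pd_x|^{3/4}\Up(t)\|_{L^1\to L^\infty}\ls|t|^{-5/4}$ of Linares and Saut \cite[Lemma 3.3]{LS}. For $n\ge4$ and fixed $\sigma$, the group is the Schr\"odinger group on $\R^3$ at time $\xi t$, up to a unimodular factor. Interpolation with the $L^2$-bound gives
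\begin{equation}\label{disp}
\|\Up(t)\Pi^2f\|_{L^4_zL^2_{z'}}\ls K^C\langle t\rangle^{-\frac58}\|f\|_{L^{4/3}_zL^2_{z'}}.
\end{equation}
By the $TT^*$-argument and Young's inequality, $K$-localized functions satisfy
\begin{equation}\label{SU}
\|u\|_S\ls K^C\|u\|_{\Uf}.
\end{equation}

\begin{lemma}\label{split}
Let $u$ be $K$-localized with $\|u\|_{\Ut}\le1$, and let $R\ge1$. Then $u=g+r$ with $K$-localized $g$ and $r$ such that
$$\|g\|_{\Ut}\ls1,\qquad\|g\|_{L^2(\R^{1+n})}\ls R^{\frac12},\qquad\|r\|_S\ls K^CR^{-\frac1{16}}.$$
\end{lemma}

\begin{proof}
Let $\Theta$ be the multiple of $\F^{-1}(\chi^2)$ with $\Theta(0)=1$. For a Schwartz function $F$, insert $1=\Theta(\frac{t-s}R)+(1-\Theta(\frac{t-s}R))$ into
$$\Big\|\int\Up(-t)\Pi F(t)\,dt\Big\|_{L^2}^2=\iint\langle\Up(t-s)\Pi^2F(s),F(t)\rangle\,dsdt.$$
By Plancherel, the first part is $\ls R\|Q_{<1/R}F\|_{L^2}^2$. The $L^2_t$-norm of $\min(1,|t|/R)\langle t\rangle^{-5/8}$ is $O(R^{-1/8})$. So by \eqref{disp} and Young's inequality, the second part is $\ls K^CR^{-1/8}\|F\|_{S^*}^2$. For $f=\Pi f$ it follows that
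$$|\langle\Up(\cdot)f,F\rangle|\ls\|f\|_{L^2}\big(R^{\frac12}\|Q_{<1/R}F\|_{L^2}+K^CR^{-\frac1{16}}\|F\|_{S^*}\big).$$
The Hahn-Banach theorem yields $\Up(\cdot)f=Q_{<1/R}g_0+r$, where $\|g_0\|_{L^2}\ls R^{1/2}\|f\|_{L^2}$ and $\|r\|_S\ls K^CR^{-1/16}\|f\|_{L^2}$. Applying $\Pi$ and using \eqref{mod}, we obtain the claim for free solutions. For an atom, split each $\Up(t)f_i$ in this way, multiply by $1_{I_i}$ and sum. All three norms are controlled by the $\ell^2$-sum of the pieces. The general case follows by summing over atoms.
\end{proof}

\subsection{A trilinear estimate below $L^1$}

Bejenaru's theorem \cite[Theorem 1.2]{B} says the following about three bounded smooth hypersurfaces in $\R^4$, with unit normals $\mathbf n_j$ and shape operators $\mathbf S_j$. Suppose that
$$|\mathbf n_1\wedge\mathbf n_2\wedge\mathbf n_3|\gs1\qquad\text{and}\qquad|\mathbf n_1\wedge\mathbf n_2\wedge\mathbf n_3\wedge\mathbf S_je|\gs1$$
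for all choices of a point on each surface, all $j$, and all unit vectors $e$ orthogonal to the three normals. Then the extension operators satisfy
\begin{equation}\label{Bej}
\Big\|\prod_{j=1}^3\mathcal E_jf_j\Big\|_{L^p(\R^4)}\ls\prod_{j=1}^3\|f_j\|_{L^2}\qquad\text{for }p>\tfrac{14}{15}.
\end{equation}
We fix $p=\frac{29}{30}$ and derive a version with polynomial dependence on the geometry.

\begin{lemma}\label{restr}
Let $\varphi_j$ be real polynomials on $\R^3$ of degree at most three, with bounded coefficients, and let $|\vartheta_j|\ls1$. Put $v_j=\nabla\varphi_j(\vartheta_j)$ and $W=(v_2-v_3)\times(v_1-v_3)$. Assume $|W\cdot\varphi_j''(\vartheta_j)W|\gs K^{-1}$ for $j=1,2,3$. If $\widehat f_j$ is supported in the ball of radius $cK^{-C}$ around $\vartheta_j$, then
$$\Big\|\prod_je^{it\varphi_j(D)}f_j\Big\|_{L^p(\R^4)}\ls K^C\prod_j\|f_j\|_{L^2}.$$
\end{lemma}

\begin{proof}
Consider the model surfaces
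\begin{equation}\label{model}
\om_j=\om_4^2+E_j,\qquad j=1,2,3,
\end{equation}
where $E_j$ is a smooth function of the three coordinates other than $\om_j$. If the $E_j$ are small in $C^2$, then near the origin $\mathbf n_j\approx e_j$ and $\mathbf S_je_4\approx\pm2e_4$, so \eqref{Bej} applies.

We claim that the constant is uniform over some fixed ball around the origin, for all $E_j$ which are small enough in some $C^m$. Otherwise, for each $m$ there is a triple $E^{(m)}$ of $C^m$-norm at most $2^{-m^3}$ for which the constant over the ball of radius $2^{-m-4}$ exceeds $m$. Cut $E_j^{(m)}$ off to the ball of radius $2^{-m-3}$, translate it by $2^{-m}$ in a direction $e_i$ with $i\ne j,4$, and sum over all large $m$. The supports are disjoint, and the translations change $\mathcal E_jf_j$ only by unimodular factors. We obtain a single smooth triple \eqref{model} which violates \eqref{Bej}. This proves the claim.

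Now translate the three graphs $\tau=\varphi_j(\vartheta)$ so that their base points move to the origin. With $w=W/|W|$, use the linear coordinates
$$\om_j=\tau-v_j\cdot\vartheta\quad(j=1,2,3),\qquad\om_4=w\cdot\vartheta.$$
The determinant is $\pm|W|$, and $|W|\gs K^{-1/2}$. Hence $\vartheta=\om_4w+\sum_{j\le3}\om_jb_j$ with $|b_j|\ls K^C$. Put $c_j=\frac12w\cdot\varphi_j''(\vartheta_j)w$, so that $K^{-1}\ls|c_j|\ls1$. The $j$-th graph is $\om_j=\frac12\vartheta\cdot\varphi_j''(\vartheta_j)\vartheta+O(|\vartheta|^3)$. After the substitution $\om_4\to\rho\om_4$, $\om_j\to\rho^2c_j\om_j$, it becomes $\om_j=\om_4^2$ plus a polynomial with coefficients $O(K^C\rho)$. Choose $\rho=cK^{-C}$ small enough. By the implicit function theorem the surfaces are then of the form \eqref{model} with $E_j$ as small as the claim requires, and the ball $|\vartheta|\le\rho^3$ is mapped into the fixed ball. All Jacobians lie between $cK^{-C}$ and $CK^C$.
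\end{proof}

From now on $\zeta_1+\zeta_2+\zeta_3=0$, $v_j=\nabla\phi(\zeta_j)$ and $\Omega=\sum_j\phi(\zeta_j)$. For $n=3$ we define the polynomials
\begin{equation}\label{W}
W=(v_2-v_3)\times(v_1-v_3),\qquad\kappa_j=W\cdot\phi''(\zeta_j)W.
\end{equation}
A smooth function $m(\zeta_1,\zeta_2)$ is called \emph{$K$-admissible} if its derivatives of order $l$ are $O_l(K^l)$, and if on its support $|\zeta_j|\ls1$, $|\xi_j|\gs K^{-1}$ and
$$|\kappa_j|\gs K^{-1}\quad(n=3),\qquad\qquad|\vartheta_1\times\vartheta_2|\gs K^{-1}\quad(n\ge4).$$
For $u_j\in L^2(\R^{1+n})\cap L^\infty_tL^2$ we write
$$\Lambda_m(u_1,u_2,u_3)=\int m(\zeta_1,\zeta_2)\prod_j\F_{xy}u_j(t,\zeta_j)\,d\zeta_1d\zeta_2dt.$$

\begin{lemma}\label{crude}
If $m$ is $K$-admissible, then for some $c>0$
$$|\Lambda_m(u_1,u_2,u_3)|\ls K^C\prod_j\|u_j\|_{\Ut}^{1-c}\|u_j\|_S^c.$$
\end{lemma}

\begin{proof}
Decompose the support of $m$ smoothly into $O(K^C)$ products of cubes of side $cK^{-C}$, and expand each piece in a Fourier series. Both norms are invariant under translations and bounded under smooth cube cutoffs. So we may assume that $m=1$ and that $u_j$ has its frequencies in a small cube around $\zeta_j^0$, where $(\zeta_j^0)$ is a point of the original support.

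Let $u_j(t,z,\sigma)$ be the Fourier transform in $z'$. Put $\Phi=\prod_j|u_j(t,z,\sigma_j)|$, where $\sigma_3=-\sigma_1-\sigma_2$. Then $|\Lambda_1|\ls\|\Phi\|_{L^1}$, with integration in $t,z,\sigma_1,\sigma_2$.

For fixed $\sigma_j$, Lemma \ref{restr} applies to $\varphi_j=\phi(\cdot,\sigma_j)$, with a power of $K$ in place of $K$. For $n=3$ this is our assumption. For $n\ge4$ we have $\varphi_j=\xi_j|\vartheta|^2+\text{const}$, and the vector $W$ of that lemma satisfies
$$W=2(\xi_1^2+\xi_2^2+\xi_3^2)\,\vartheta_1^0\times\vartheta_2^0,\qquad W\cdot\varphi_j''W=2\xi_j|W|^2.$$
By Khintchine's inequality, with three independent families of signs, Lemma \ref{restr} extends to the square functions in \eqref{dom}. Hence
$$\|\Phi\|_{L^p}^p\ls K^C\int\prod_j\Big(\sum_l\|f_{j,l}(\cdot,\sigma_j)\|_{L^2_z}^2\Big)^{\frac p2}d\sigma_1d\sigma_2\ls K^C\prod_j\|u_j\|_{\Ut}^p.$$
In the last step we used Young's inequality and that the $\sigma_j$ are bounded. On the other hand, Young's inequality in $\sigma$ with exponents $\frac32$ and H\"older's inequality in $(t,z)$ give $\|\Phi\|_{L^{4/3}}\ls\prod_j\|u_j\|_S$. Since $p<1<\frac43$, the claim follows by H\"older's inequality.
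\end{proof}

\subsection{From resonant integrals to $\Vt$}

\begin{prop}\label{transfer}
Let $m$ be $K$-admissible and $K^{-3}\ls L\le1$. Let each $T_j$ be the identity or, if $n=3$, an average of the rotations $\Rot$. Suppose that for $0<|\om|\le3L$
\begin{equation}\label{hyp}
\int\delta(\Omega-\om)\,|m|\prod_j|T_jf_j(\zeta_j)|\,d\zeta_1d\zeta_2\le J\prod_j\|f_j\|_{L^2}.
\end{equation}
Then for $K$-localized $u_j\in\Vt$ with bounded time support
$$|\Lambda_m(Q_{<L}T_1u_1,Q_{<L}T_2u_2,Q_{<L}T_3u_3)|\ls(J\log^6K+K^{-n})\prod_j\|u_j\|_{\Vt}.$$
\end{prop}

\begin{proof}
Call the form on the left $\Lambda(u_1,u_2,u_3)$, and normalize $\|u_j\|_{\Vt}=1$. The operators $T_j$ are bounded on $\Ut$ and on $S$. On $K$-localized functions, $Q_{<L}$ is a convolution with a kernel of $L^1$-norm $O(K^C)$. So $\Lambda$ obeys the bound of Lemma \ref{crude}.

Decompose the $u_j$ by \eqref{dec}. By \eqref{SU},
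$$|\Lambda(u_1^{l_1},u_2^{l_2},u_3^{l_3})|\ls K^C2^{-c(l_1+l_2+l_3)}.$$
The terms with $\max l_j\ge C_1\log K$ contribute $O(K^{-n})$ if $C_1$ is large. There remain $O(\log^3K)$ terms, each with three functions bounded in $\Ut$. Split these by Lemma \ref{split} with $R=K^{C_2}$. If $C_2$ is large, Lemma \ref{crude} bounds every term containing a factor $r$ by $O(K^{-n-1})$.

It remains to estimate $\Lambda(g_1,g_2,g_3)$. Let $g_{j,\om}(\zeta)$ be the space-time Fourier transform of $g_j$ at $(\om+\phi(\zeta),\zeta)$. By Cauchy-Schwarz and \eqref{mod},
$$\int_{|\om|\le1}\|g_{j,\om}\|_{L^2}\,d\om\ls R^{-\frac12}\|g_j\|_{L^2}+\sum_{\substack{L'\in2^\Z\\1/R\ls L'\le1}}(L')^{\frac12}\|Q_{\ge L'}g_j\|_{L^2}\ls\log K.$$
Up to a constant, $\Lambda(g_1,g_2,g_3)$ equals
$$\int\prod_j\chi(\om_j/L)\int\delta(\Omega+\om_1+\om_2+\om_3)\,m\prod_jT_jg_{j,\om_j}(\zeta_j)\,d\zeta_1d\zeta_2\,d\om_1d\om_2d\om_3.$$
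By \eqref{hyp} this is $O(J\log^3K)$.
\end{proof}

\section{Estimates on the resonant set}\label{res}

\subsection{Algebraic identities}

Let $n=3$, and write $W=(W_x,W_y)$ for the vector in \eqref{W}. Put
$$A=\eta_1\wedge\eta_2,\qquad B=\xi_1\eta_2-\xi_2\eta_1,\qquad\Gamma=\sum_j(3\xi_j^2-|\eta_j|^2).$$
These quantities and $W$ are invariant under cyclic permutations. Below, $(j,i,l)$ is any cyclic permutation of $(1,2,3)$. Let $D_j$ be the vector field
$$\dot\zeta_j=0,\qquad\dot\zeta_i=W,\qquad\dot\zeta_l=-W.$$
Then $D_1+D_2+D_3=0$. For $n\ge4$ and $\eta_1\wedge\eta_2\ne0$ we define all these objects within the three-dimensional space $Y=\R\times\operatorname{span}(\eta_1,\eta_2)$, which contains the $\zeta_j$ and the $v_j$. The choice of orientation will not matter.

\begin{lemma}\label{alg}
We have
\begin{align}
W_x&=2A(\xi_1^2+\xi_2^2+\xi_3^2),\label{I1}\\
W\cdot(3\xi_j,-\eta_j)&=2A\,(3\phi(\zeta_j)+\xi_j\Gamma-\Omega),\label{I2}\\
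D_jA=\eta_j\wedge W_y&=\Gamma\,B\cdot\eta_j-2(\xi_i-\xi_l)A^2,\label{I3}\\
\Omega&=3\xi_j\,\zeta_i\cdot\zeta_l+B\cdot(\eta_i-\eta_l),\qquad B\wedge\eta_j=-\xi_jA,\label{I4}
\end{align}
and, for bounded frequencies,
\begin{equation}\label{I5}
\xi_j\Gamma=3\xi_j\big(\xi_j^2+(\xi_i-\xi_l)^2\big)+2\Omega+O(|\eta_j|).
\end{equation}
\end{lemma}

\begin{proof}
We may take $j=3$, $\zeta_3=(\xi,\rho,0)$ and $\zeta_{1,2}=\pm a-\frac12\zeta_3$ with $a=(a_0,a_1,a_2)$. With $H=\phi''(\zeta_3)$ we have
\begin{gather*}
v_2-v_1=Ha=(6\xi a_0+2\rho a_1,\ 2\rho a_0+2\xi a_1,\ 2\xi a_2),\\
A=\rho a_2,\qquad B=(\xi a_1-\rho a_0,\ \xi a_2),\qquad\Gamma=6a_0^2-2a_1^2-2a_2^2+\tfrac92\xi^2-\tfrac32\rho^2,\\
\Omega=\tfrac34\xi(\xi^2+\rho^2)-\xi(3a_0^2+a_1^2+a_2^2)-2\rho a_0a_1.
\end{gather*}
The vector $W=Ha\times(\nabla\phi(a)-\frac34v_3)$ has the components
\begin{gather*}
\rho a_2(4a_0^2+3\xi^2),\qquad a_2\big(2\xi(a_1^2+a_2^2)-6\xi a_0^2-4\rho a_0a_1-\tfrac92\xi^3-\tfrac32\xi\rho^2\big),\\
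(\xi a_1-\rho a_0)\Gamma-4\rho a_0a_2^2.
\end{gather*}
Substitution gives \eqref{I1}--\eqref{I4}. If $\eta_j=0$, then $\Omega=\xi_j(3\xi_i\xi_l-|\eta_i|^2)$ and $\Gamma=3(\xi_1^2+\xi_2^2+\xi_3^2)-2|\eta_i|^2$. This proves \eqref{I5}.
\end{proof}

For $n=3$ the curvatures $\kappa_j$ may vanish. The next lemma shows that they do so only to finite order along $D_j$.

\begin{lemma}\label{type}
Let $n=3$. There are $m_0$ and $C$ such that for bounded frequencies and $j=1,2,3$
$$|\xi_1\xi_2\xi_3A|^C\ls\max_{0\le m\le m_0}|D_j^m\kappa_j|.$$
\end{lemma}

\begin{proof}
By Hilbert's basis theorem, the common zeros of all $D_j^m\kappa_j$ are those of finitely many. By the \L ojasiewicz inequality \cite[Section 2.6]{BCR}, it suffices to show that $\xi_1\xi_2\xi_3A=0$ at every common zero.

Suppose not, and let $j=3$. By \eqref{I1}, $W_x\ne0$ near this point. By analyticity, $\kappa_3$ vanishes along the integral curve of $D_3$ through it. In the notation of the last proof, $\zeta_3$ and $H$ are constant on this curve, $\dot a=W$, and
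$$\dot a\cdot Ha=0,\qquad\dot a\cdot H\dot a=0.$$
We show that a piece of the curve is straight. If $H$ is singular, its eigenvalues are $0,2\xi_3,8\xi_3$, so $\dot a$ lies in the one-dimensional kernel. If $H$ is invertible, differentiation shows that $\ddot a$ is also orthogonal to $Ha$ and $H\dot a$. Thus $\ddot a$ is parallel to $\dot a$ wherever $a\times\dot a\ne0$. If instead $a\times\dot a$ vanishes identically, the motion is radial, since $W\ne0$ implies $a\ne0$.

So $\zeta_1$ moves along a segment $\zeta_1^0+sw$ with $w$ parallel to $W$. By the definition of $W$ we have $w\cdot(\nabla\phi(\zeta_1^0+sw)-v_3)=0$ on an interval. The coefficient of $s^2$ is $3\phi(w)=3w_x|w|^2$. This contradicts $W_x\ne0$.
\end{proof}

\subsection{A weighted Loomis-Whitney inequality}

We use the following case of the main theorem of \cite{D}. Let $\Sigma$ be an open subset of a nonsingular real algebraic variety of dimension $d$, and let $B_j:\Sigma\to\R^{d_j}$, $j=1,2,3$, be polynomial maps with $d_1+d_2+d_3=2d$. Let $\mathrm{BL}(x)$ be the best constant in the linear inequality $\int_{T_x\Sigma}\prod_j|f_j\circ dB_j(x)|\le\mathrm{BL}(x)\prod_j\|f_j\|_{L^2}$. Then
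\begin{equation}\label{Duncan}
\int_\Sigma\prod_j|f_j(B_j(x))|\,\frac{d\sigma(x)}{\mathrm{BL}(x)}\ls\prod_j\|f_j\|_{L^2},
\end{equation}
where $d\sigma$ is surface measure. The constant depends only on the dimensions and degrees.

\begin{lemma}\label{LW}
Let $h$ be a polynomial of bounded degree in $(\zeta_1,\zeta_2)$. If $n\ge4$, assume that $h$ is invariant under $O(n-1)$ acting on $\eta_1,\eta_2$ simultaneously. Let $E$ be a set on which
$$|h|\le h_0,\qquad\max_j|D_jh|\ge d_0,\qquad0<|A|\le\gamma\min(|\eta_1|,|\eta_2|).$$
Then for $\om\ne0$
$$\int_E\delta(\Omega-\om)\prod_j|f_j(\zeta_j)|\,d\zeta_1d\zeta_2\ls\Big(\gamma^{n-3}\frac{h_0}{d_0}\Big)^{\frac12}\prod_j\|f_j\|_{L^2}.$$
\end{lemma}

\begin{proof}
Let $\mathbf h=(h_1,\dots,h_{n-2})$ be polynomials, and let $\nabla_2$ be the gradient in $\zeta_2$ for fixed $\zeta_1$. Put
$$\mathcal D=\det(v_1-v_3,\ v_2-v_3,\ \nabla_2h_1,\dots,\nabla_2h_{n-2}).$$
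We first show that
\begin{equation}\label{wLW}
\int\delta(\Omega-\om)|\mathcal D|^{\frac12}|F(\zeta_1,\mathbf h)f_2(\zeta_2)f_3(\zeta_3)|\,d\zeta_1d\zeta_2\ls\|F\|_{L^2}\|f_2\|_{L^2}\|f_3\|_{L^2}.
\end{equation}
The variety $\{\Omega=\om\}$ is nonsingular by Euler's identity. We apply \eqref{Duncan} on its subset $\{\mathcal D\ne0\}$ to the maps $(\zeta_1,\mathbf h)$, $\zeta_2$ and $\zeta_3$.

To bound the linear constant, use the $n$ vectors in $\mathcal D$ as linear coordinates on $\R^n$. Write $\dot\zeta_1=(s_1,s_2,s')$ and $\dot\zeta_2=(t_1,t_2,t')$ in these coordinates. The tangent space is $s_1+t_2=0$. After a shear in the argument of $F$ and a reflection of $f_3$, the integrand is
$$F(s_1,s_2,s',t')\,f_2(t_1,-s_1,t')\,f_3(s_1+t_1,s_2-s_1,s'+t').$$
The classical Loomis-Whitney inequality in $(s_1,s_2,t_1)$, followed by Cauchy-Schwarz in $(s',t')$, bounds its integral by the product of the $L^2$-norms. The change of coordinates contributes $|\mathcal D|^{-2}$ in the integral and $|\mathcal D|^{1/2}$ in each norm. So $\mathrm{BL}\ls|\nabla\Omega||\mathcal D|^{-1/2}$, which gives \eqref{wLW}.

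Since $D_1+D_2+D_3=0$, we may split $E$ and assume by symmetry that $|D_1h|\ge d_0/2$. Take $h_1=h$. For $n=3$ we have $|\mathcal D|=|D_1h|$, and $F=f_1(\zeta_1)1_{|h_1|\le h_0}$ gives the claim.

For $n\ge4$, split $E$ according to the largest coordinate $\eta_1^{i_0}$ of $\eta_1$. The $n-2$ polynomials $\eta_1^{i_0}\eta_2^i-\eta_1^i\eta_2^{i_0}$, $i\ne i_0$, are bounded by $|A|$. Their $\nabla_2$-gradients have length at most $|\eta_1|$ and span a volume $\sim|\eta_1|^{n-2}$ in the orthogonal complement of $\eta_1$ in $\R^{n-1}$. This complement contains $Y^\perp$. After a further finite splitting, we can choose $h_2,\dots,h_{n-2}$ among these polynomials so that the projections of their gradients to $Y^\perp$ span a volume $\gs|\eta_1|^{n-3}$. The first three vectors in $\mathcal D$ lie in $Y$, so $|\mathcal D|\gs d_0|\eta_1|^{n-3}$. Now apply \eqref{wLW} to
$$F=f_1(\zeta_1)\,|\eta_1|^{-\frac{n-3}2}\,1_{|h_1|\le h_0}\prod_{i\ge2}1_{|h_i|\le\gamma|\eta_1|}.\qedhere$$
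\end{proof}

\subsection{The bound for the resonant integrals}\label{setting}

Fix dyadic numbers $\nu\le1$ and $\la_1,\la_2,\la_3$, and consider the region
\begin{equation}\label{region}
|\zeta_1|\sim|\zeta_2|\sim1,\qquad|\zeta_3|\sim\nu,\qquad|\xi_j|\sim\la_j.
\end{equation}
Let $\la=\max\la_j$ and $\la_*=\min\la_j$. If the region is not empty, then $\la_3\ls\nu$ and the two largest $\la_j$ are comparable. With a large constant $C_0$ and then a small constant $\e_0$, put
$$\mu=\la\nu^{\frac12}+\la_3\nu^{-\frac12}\ls1,\qquad L=\begin{cases}1,&\la_3>C_0\la\nu,\\\e_0\la\nu^{\frac54},&\la_3\le C_0\la\nu.\end{cases}$$
For a subset $E$ of \eqref{region}, let $J(E)$ be the best constant in
$$\int_E\delta(\Omega-\om)\prod_j|f_j(\zeta_j)|\,d\zeta_1d\zeta_2\le J(E)\prod_j\|f_j\|_{L^2},\qquad0<|\om|\le3L.$$
For $n\ge4$ put $J_*=J$. For $n=3$ let $J_*(E)$ be the best constant when at least one $f_j$ is radial in $\eta$. Finally, define
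$$G=c\,(\xi_1\xi_2\xi_3A\kappa_1\kappa_2\kappa_3)^2\quad(n=3),\qquad G=c\,(\xi_1\xi_2\xi_3A)^2\quad(n\ge4),$$
where $c$ is so small that $G\le\frac14$ on \eqref{region}. This is a nonzero polynomial, by Lemma \ref{type}. Let $E_K$ be the part of \eqref{region} where $G\sim K^{-1}$. On $E_K$ each factor of $G$ is $\gs K^{-1}$.

\begin{prop}\label{resonant}
There is $c_0>0$ such that
\begin{equation}\label{gain}
\mu J_*(E_K)\ls\nu^{\frac{n-3}2}K^{-c_0}.
\end{equation}
For $n=3$ we also have
\begin{equation}\label{nogain}
\mu J(E_K)\ls\nu^{\frac18}\log^2K.
\end{equation}
\end{prop}

\begin{proof}
Split $E_K$ into $O(\log^2K)$ pieces on which $|A|\sim\alpha$ and $\max_j|\eta_j|\sim M$. Note that $\alpha\ls\nu$. For a piece, or a subset of it, write $I=\mu^2\nu^{3-n}J^2$ and $I_*=\mu^2\nu^{3-n}J_*^2\le I$. In Lemma \ref{LW} we may always take $\gamma\sim\nu$, which gives
\begin{equation}\label{rule}
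I\ls\mu^2h_0/d_0.
\end{equation}
The main step is to prove that
\begin{equation}\label{claim}
I\ls\nu^{\frac14},\qquad I_*\ls\alpha^{\frac18}.
\end{equation}

\emph{Case 1: $\la_3>C_0\la\nu$.} Here $\nu\ll1$ and $\la\ll1$, so $|\eta_1|\sim|\Gamma|\sim1$. From $B=\xi_3\eta_1-\xi_1\eta_3$ we get $|B\cdot\eta_1|\gs\la_3$, and \eqref{I3} gives $|D_1A|\gs\la_3$. Since $\mu^2\sim\la_3^2/\nu$, the choice $h=A^2$ in \eqref{rule} yields $I\ls\la_3\alpha/\nu\ls\alpha$. This implies \eqref{claim}.

\medskip
\emph{Case 2: $\la_3\le C_0\la\nu$.} Now $\mu^2\sim\la^2\nu$, and we may assume $|\Omega|\le3\e_0\la\nu^{5/4}$. Choose $j\in\{1,2\}$ with $\la_j\sim\la$. Multiply the inequality $|\zeta_i||\zeta_l|\le|\zeta_i\cdot\zeta_l|+|B|+|A|$ by $|\xi_j|$ and use \eqref{I4}. This gives $\la\nu\ls|\Omega|+|B|$. Also $|B|\ls\la_3+\la\nu$ and $|B|\ls\la M$. Hence
\begin{equation}\label{BM}
|B|\sim\la\nu,\qquad M\gs\nu.
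\end{equation}
If $\nu\ll1$, then $|\zeta_1\cdot\zeta_2|\sim1$, and \eqref{I4} with $j=3$ gives $\la_3\ls\nu^{5/4}+\nu M$. Therefore
\begin{equation}\label{l3}
\la_3/M\ls\nu^{\frac14}.
\end{equation}
For $\nu\sim1$ this follows directly from \eqref{BM}.

Let $\e_1$ be a small constant and let $\e_2\ll\e_1$. By \eqref{I4} and \eqref{BM}, $\max_j|B\cdot\eta_j|\ge c\la\nu M-C\la\alpha$. So \eqref{I3} shows that
\begin{equation}\label{DA}
\max_j|D_jA|\gs|\Gamma|\la\nu M,\qquad\text{if }\alpha\le\e_2\nu M\text{ and }|\Gamma|\ge\alpha.
\end{equation}

\emph{Case 2a: $\alpha>\e_2\nu M$.} Take $h=\xi_3$, for which $d_0\sim\la^2\alpha$ by \eqref{I1}. Then $I\ls\nu\la_3/\alpha\ls\nu^{1/4}$ by \eqref{l3}. As $\alpha\gs\nu^2$, this implies \eqref{claim}.

\emph{Case 2b: $\alpha\le\e_2\nu M$ and $|\Gamma|>\e_1$.} Take $h=A^2$ and use \eqref{DA}. We get $I\ls\alpha/M\ls\min(\nu,\alpha/\nu)\le\alpha^{1/2}$, which implies \eqref{claim}.

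\emph{Case 2c: $\alpha\le\e_2\nu M$ and $|\Gamma|\le\e_1$.} By the definition of $\Gamma$ we have $\la\sim M\sim1$, hence $\max_j|\phi(\zeta_j)|\gs1$. The three numbers in \eqref{I2} have sum zero, and $D_j\Gamma$ is twice the difference of two of them. So $\max_j|D_j\Gamma|\gs\alpha$. Where $|\Gamma|\le\alpha\nu^{-1/2}$, take $h=\Gamma$. Elsewhere take $h=A^2$ and use \eqref{DA}. In both regions $h_0/d_0\ls\nu^{-1/2}$, so $I\ls\nu^{1/2}$.

To improve this for $I_*$, note that \eqref{I5} gives $|\xi_j|\ls|\Omega|+|\eta_j|$. Since $|\zeta_j|\gs\nu$ and $\e_0$ is small, all $|\eta_j|$ are $\gs\nu$. Put $\beta=\min(1,\alpha/\nu^2)$. For $n\ge4$ we may now take $\gamma\sim\nu\beta$ in Lemma \ref{LW}, which gains a factor $\beta$ in $I$. For $n=3$ the lines through $\eta_1,\eta_2,\eta_3$ make angles $O(\beta)$ with each other. Decompose the $f_j$ into double sectors of aperture $\beta$, so that only neighbouring sectors interact. The radial function has norm $\ls\beta^{1/2}\|f_j\|_{L^2}$ on each sector, and we sum the other two by Cauchy-Schwarz. In both cases
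$$I_*\ls\nu^{\frac12}\beta\le\nu^{\frac12}(\alpha/\nu^2)^{\frac14}=\alpha^{\frac14}.$$
This completes the proof of \eqref{claim}, and \eqref{nogain} follows.

\medskip
\emph{Proof of \eqref{gain}.} Take $h=\xi_j$ with $\la_j=\la_*$. Since $\mu^2\ls\la^2/\alpha$, \eqref{rule} gives $I\ls\la_*\alpha^{-2}$. Put $G_0=\la_1\la_2\la_3\alpha$. Together with \eqref{claim} we obtain
$$I_*\ls(\alpha^{\frac18})^{\frac{19}{20}}(\la_*\alpha^{-2})^{\frac1{20}}\ls G_0^{\frac1{60}}.$$
For $n\ge4$ we have $G_0\sim K^{-1/2}$, and we are done. For $n=3$ this settles bounded $K$ and all pieces with $G_0\le K^{-c_1}$, for any fixed $c_1>0$.

So let $n=3$, let $K$ be large and let $G_0>K^{-c_1}$ with $c_1$ small. At each point some $j$ satisfies $|\kappa_j|\le K^{-1/7}$. Put $\delta_m=K^{-2^{-m}/7}$. If $c_1$ is small enough, Lemma \ref{type} provides a least $m\le m_0$ with $|D_j^m\kappa_j|>\delta_m$, and $m\ge1$. Split the piece according to $j$ and $m$, and take $h=D_j^{m-1}\kappa_j$ in \eqref{rule}. Then $I\ls\delta_{m-1}/\delta_m=\delta_m\le\delta_{m_0}$, which is a negative power of $K$.
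\end{proof}

\section{The central multilinear estimate}

\begin{prop}\label{central}
There is $\e>0$ with the following property. Let $w=P_{N_0}w$ and $u_j=P_{N_j}u_j$ have bounded time support, and let $N_{\min}$ and $N_{\max}$ be the extremes of $N_0,\dots,N_{k+1}$. Then
$$N_0^{s_c}\Big|\int u_1\cdots u_{k+1}\,\pd_xw\,dxdydt\Big|\ls\Big(\frac{N_{\min}}{N_{\max}}\Big)^\e\|w\|_{\Vt}\prod_{j=1}^{k+1}N_j^{s_c}\|u_j\|_{\Vt}.$$
If $(n,k)=(3,1)$, one of the norms $\|u_1\|_{\Vt}$, $\|u_2\|_{\Vt}$ is to be replaced by the $\mathcal V$-norm. Either one may be chosen.
\end{prop}

The inequality is scale invariant, so we assume $N_{\max}=1$ and normalize all norms to one. The integral vanishes unless the two largest frequencies are comparable.

\subsection{The quadratic case}

Relabel the three functions as $u_1,u_2,u_3$ in order of decreasing frequency, and put $\nu=N_{\min}$. Decompose $u_j$ into pieces $u_{j,\la_j}$ with $|\xi|\sim\la_j$. On the pieces of the test function, $\la_j^{-1}\pd_x$ is a bounded multiplier, which we absorb. With the notation of Section \ref{setting}, we shall prove that
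\begin{equation}\label{goal}
\sum_{\la_1,\la_2,\la_3}\mu\Big|\int u_{1,\la_1}u_{2,\la_2}u_{3,\la_3}\,dxdydt\Big|\ls\nu^{\frac{n-3}2+\e}.
\end{equation}
This suffices. If the test function has high frequency, the derivative costs $\la\le\mu\nu^{-1/2}$, and we obtain $\nu^{s_c+\e}$. If it has low frequency, then $\nu^{s_c}\la_3\le\mu\nu^{(n-3)/2}$, and we obtain $\nu^{n-3+\e}\le\nu^\e$.

Write each factor as $Q_{<L}u_{j,\la_j}+Q_{\ge L}u_{j,\la_j}$.

\medskip
\emph{Terms with a factor $Q_{\ge L}$.} Estimate this factor in $L^2$ by \eqref{mod} and the other two by \eqref{str}. To match the H\"older exponents, use Bernstein's inequality in $x$ on the factor with $\la_j=\la_*$, and in $y$ on the third factor. These cost $\la_*^{1/2}$ and $\nu^{(n-1)(2/q_n-1/2)}=\nu^{(n-3)/2}$. Any two of the $\la_j$ have product $\gs\la\la_*$. So the contribution is
$$\ls\mu L^{-\frac12}(\la_*/\la)^{\frac14}\nu^{\frac{n-3}2}\ls\la_*^{\frac18}\nu^{\frac{n-3}2}.$$
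Here we used $\la_*\ls\nu$ and $\mu L^{-1/2}\ls\la^{1/2}\nu^{-1/8}$, which holds for both values of $L$. The sum over the $\la_j$ is $\ls\nu^{\frac{n-3}2+\frac1{10}}$.

\medskip
\emph{The term with three factors $Q_{<L}$.} Let $\psi\in C_c^\infty(\frac12,2)$ generate a dyadic partition of unity. Then $\sum_K\psi(KG)=1$ almost everywhere in \eqref{region}, with dyadic $K\ge2$. Let $m_K$ be $\psi(KG)$ times smooth cutoffs to \eqref{region}. Our integral is a constant times $\sum_K\Lambda_{m_K}$.

If $m_K\ne0$, then $\nu$ and all $\la_j$ are $\gs K^{-1}$. Thus the factors are $K$-localized, $L\gs K^{-3}$, and there are $O(\log^3K)$ choices of the $\la_j$ for each $K$. For $n=3,4$ the multiplier $m_K$ is $K$-admissible. For $n\ge5$, use a smooth partition of unity in $A^{-1}\eta_1\wedge\eta_2$ to split it into boundedly many parts, on each of which a fixed $2\times2$ minor of $(\eta_1,\eta_2)$ is $\gs|A|$. Each part is $K$-admissible for a suitable choice of the coordinates $z$.

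Let $n\ge4$. By Proposition \ref{transfer} and \eqref{gain}, the total contribution is
\begin{equation}\label{sumK}
\ls\sum_{K\gs1/\nu}\log^3K\,\Big(\nu^{\frac{n-3}2}K^{-c_0}\log^6K+K^{-n}\Big)\ls\nu^{\frac{n-3}2+\e}.
\end{equation}

Let $n=3$, and let $u$ be the factor which is bounded in $\mathcal V$. Put $\theta_K=\frac14K^{-c_0}$ and
$$T_K=\frac1{\theta_K}\int_{\theta_K}^{2\theta_K}\Rot\,d\theta.$$
In $\Lambda_{m_K}$ we split $u=T_Ku+(1-T_K)u$. By Cauchy-Schwarz,
$$|T_Kf|\le\theta_K^{-\frac12}\Big(\int_0^{2\pi}|\Rot f|^2\,d\theta\Big)^{\frac12}.$$
The right side is radial in $\eta$ and has $L^2$-norm $\ls K^{c_0/2}\|f\|_{L^2}$. By \eqref{gain}, the hypothesis \eqref{hyp} holds with $T_K$ on this factor and $\mu J\ls K^{-c_0/2}$. So the terms with $T_Ku$ are summed as in \eqref{sumK}.

For the remaining terms, Cauchy-Schwarz and the definition of $\mathcal V$ give
$$\|(1-T_K)u\|_{\Vt}\ls\Big(\int_{\theta_K}^{2\theta_K}\|\Rot u-u\|_{\Vt}^2\,\frac{d\theta}\theta\Big)^{\frac12}\ls(\log K)^{\frac12-b}.$$
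By Proposition \ref{transfer} and \eqref{nogain}, they contribute
$$\ls\sum_{K\gs1/\nu}(\log K)^{3+\frac12-b}\Big(\nu^{\frac18}\log^8K+K^{-3}\Big)\ls\nu^{\frac18},$$
since $K$ is dyadic and $b\ge13$. This proves \eqref{goal}. \qed

\subsection{Higher powers}

Let $k\ge2$, so that $s_c>0$. Order the $k+2$ frequencies as $M_1\ge\dots\ge M_{k+2}$, with $M_1\sim M_2\sim1$. Apply \eqref{bil} to the pairs $(M_1,M_3)$ and $(M_2,M_4)$, and estimate the other factors in $L^\infty$ by Bernstein's inequality. The integral is
$$\ls(M_3M_4)^{\frac n2-\frac34}\prod_{j\ge5}M_j^{\frac n2}=\Big(\prod_{j\ge3}M_j^{s_c}\Big)(M_3M_4)^{\frac2k-\frac34}\prod_{j\ge5}M_j^{\frac2k}.$$
For $j\ge5$ we have $M_j\le(M_3M_4)^{1/2}$. So the product after the first bracket is at most $M_{k+2}^{1/(2k)}$. The first bracket is $\ls\prod_{j=1}^{k+1}N_j^{s_c}$, and $N_0^{s_c}\le1$. This completes the proof of Proposition \ref{central}. \qed

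\section{Well-posedness}

\begin{lemma}\label{mult}
Uniformly in $0<T\le\infty$,
$$\|\NN(u_1,\dots,u_{k+1})\|_{\dot X_{q,T}}\ls\prod_j\|u_j\|_{\dot X_{q,T}}.$$
For fixed $u\in\dot X_{q,T_0}$, the norm $\varrho(u,T)$ of the $k$-linear map $\NN(u,\cdot,\dots,\cdot)$ on $\dot X_{q,T}$ tends to zero as $T\to0$.
\end{lemma}

\begin{proof}
Put $c_j(N)=N^{s_c}\|P_Nu_j\|_{\mathcal V}$. By \eqref{dual} and Proposition \ref{central},
\begin{equation}\label{pieces}
N_0^{s_c}\|P_{N_0}\NN(P_{N_1}u_1,\dots,P_{N_{k+1}}u_{k+1})\|_{\mathcal V}\ls\Big(\frac{N_{\min}}{N_{\max}}\Big)^\e\prod_jc_j(N_j).
\end{equation}
For $(n,k)=(3,1)$ we also use the identity
$$\Rot\NN(u_1,u_2)-\NN(u_1,u_2)=\NN(\Rot u_1-u_1,\Rot u_2)+\NN(u_1,\Rot u_2-u_2).$$
In each term we put the $\mathcal V$-norm on the factor which is not a difference, and then integrate in $\theta$.

The gain in \eqref{pieces} is at most $\prod_j\min(N_j/N_0,N_0/N_j)^{\e/(k+1)}$. So the sum over $N_1,\dots,N_{k+1}$ is bounded by $\prod_j\tilde c_j(N_0)$, where $\tilde c_j$ is the convolution of $c_j$ with a summable sequence. This product lies in $\ell^q$, respectively $c_0$, with the required bound. Every term of the series is continuous in time, hence so is the sum.

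For the second claim, the first one and density allow us to assume that $u$ has finitely many dyadic pieces. The terms with $N_{\max}/N_{\min}>R$ contribute $O(R^{-\e/2})$, by the same summation with $\e/2$ in place of $\e$. The finitely many other terms are $O_{R,u}(T)$, since Bernstein's inequality bounds their integrands in $L^\infty_tL^2$. Let $T\to0$ and then $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $v_0\in\mathcal B_q$ and put $v=\Up(\cdot)v_0$. For $u_0$ near $v_0$ we look for $u=v+w$ with
$$w=\Up(\cdot)(u_0-v_0)+\NN(v+w,\dots,v+w).$$
Expand the last term, and let $w$ range over the ball of radius $r\le1$ in $\dot X_{q,T}$. By Lemma \ref{mult}, the term without $v$ has norm at most $Cr^{k+1}$ and Lipschitz constant at most $Cr^k$. The terms containing $v$ have norm and Lipschitz constant at most $C(v_0)\varrho(v,T)$. Choose first $r$ and then $T$ small. For $\|u_0-v_0\|_{\mathcal B_q}\le cr$ the right side is a contraction of this ball, with constant at most $\frac12$. This gives existence and Lipschitz dependence.

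If $u$ and $\tilde u$ are two solutions in $\dot X_{q,T}$ with the same datum, then for $T'\le T$
$$\|u-\tilde u\|_{\dot X_{q,T'}}\le C(u,\tilde u)\big(\varrho(u,T')+\varrho(\tilde u,T')\big)\|u-\tilde u\|_{\dot X_{q,T'}}.$$
So they agree for a short time. The argument can be restarted at any time up to which they agree, and uniqueness follows by continuity.

For $v_0=0$ there are no terms containing $v$, and we may take $T=\infty$. Functions of bounded quadratic variation have limits, so each $\Up(-t)P_Nu(t)$ converges in $L^2$ as $t\to\infty$. Dominated convergence in $N$, and in $\theta$ if $(n,k)=(3,1)$, gives convergence in $\mathcal B_q$.
\end{proof}

\end{document}
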